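\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\hZ}{\widehat{\mathbb Z}}
\newcommand{\cA}{\mathcal A}
\newcommand{\bn}{\mathbf n}
\newcommand{\bm}{\mathbf m}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Phase dependence of the absolutely continuous spectrum]{Phase dependence of the absolutely continuous spectrum for multi-dimensional almost periodic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

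\begin{abstract}
By a theorem of Kotani and Last--Simon, the absolutely continuous spectrum of a one-dimensional almost periodic Schr\"odinger operator does not depend on the phase. We show that this fails on $\Z^d$ for every $d\ge2$. We construct an arbitrarily small limit-periodic potential with Anderson localization at one phase, purely absolutely continuous spectrum at almost every phase, and purely singular continuous spectrum at a generic phase. We also give quasiperiodic and finitely valued counterexamples, and an example in which the absolutely continuous phases are the exceptional ones.

The proof uses a sequence of bump perturbations that act on the zero phase as operators of rank two and move its eigenvalues into spectral gaps.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The setting and motivation}
For a bounded function $V\colon\Z^d\to\R$, consider the operator $H_V=\Delta+V$ on $\ell^2(\Z^d)$,
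\[
(H_V\psi)(\bn)=\sum_{|\bm-\bn|=1}\psi(\bm)+V(\bn)\psi(\bn).
\]
The potential $V$ is {\it almost periodic} if its hull $\Omega(V)$, the closure of its translates in $\ell^\infty(\Z^d)$, is compact. The hull is then a compact abelian group and carries a Haar measure. We call its elements {\it phases}, and $V$ itself the {\it zero phase}. Uniform limits of periodic potentials are called {\it limit-periodic}.

The spectrum is the same at all phases \cite{AS}, and each of its three components is the same at almost all phases \cite{Pastur}. The point and singular continuous components can change on a null set of phases \cite{JS}. For the absolutely continuous component in dimension one, Kotani \cite{Kotani97} and Last and Simon \cite{LS} proved that there are no exceptional phases. The result of \cite{LS} covers minimal families in general, and it is the standard tool for passing from almost every phase to every phase.

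Both proofs are one-dimensional. For $d\ge2$, the problem of constancy of the absolutely continuous spectrum consists of two questions:
\begin{itemize}
\item If almost every phase has absolutely continuous spectrum, can some phase have none?
\item If almost every phase has no absolutely continuous spectrum, can some phase have it?
\end{itemize}
To our knowledge, neither has been answered. Perturbative localization for monotone potentials \cite{CSZ,KPS3} holds at all phases, and the absolute continuity in \cite{KL} follows from assumptions shared by the whole hull. Separable potentials have been used to produce Cantor spectra \cite{DFG,HLQZ} and an absolutely continuous density of states \cite{DGS}, but these objects do not distinguish between phases.

We show that the answer to both questions is yes, in every dimension $d\ge2$. The main result is that all three pure spectral types can occur in a single hull.

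\begin{thm}\label{th_main}
Let $d\ge2$ and $\ep>0$. There is a limit-periodic potential $V$ on $\Z^d$ with $\|V\|_\infty\le\ep$ such that the following hold.
\begin{enumerate}
\item $H_V$ has an orthonormal basis of exponentially decaying eigenvectors.
\item $H_W$ has purely absolutely continuous spectrum for almost every $W\in\Omega(V)$.
\item $H_W$ has purely singular continuous spectrum for all $W$ in a dense $G_\delta$ subset of $\Omega(V)$.
\end{enumerate}
\end{thm}

\subsection{Results for other classes of potentials}
The phenomenon is not special to the situation of Theorem \ref{th_main}.

\vskip1mm
{\noindent\it $\circ$ Potentials with finitely many values.} Theorem \ref{th_finite} obtains properties (2) and (3) for a minimal, uniquely ergodic family of potentials that take at most $d+1$ values and have no periods. For $d=1$, such families never have absolutely continuous spectrum \cite{Kotani89}. For $d\ge 2$, we are not aware of an earlier family of this kind for which absolute continuity of the spectrum has been proved.

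\vskip1mm
{\noindent\it $\circ$ Quasiperiodic potentials.} Theorem \ref{th_qp} obtains (2) and (3) for a quasiperiodic family with a continuous sampling function on $\T^d$.

\vskip1mm
{\noindent\it $\circ$ Exceptional phases with extended states.} Theorem \ref{th_reverse} answers the second question. It gives a limit-periodic operator with purely absolutely continuous spectrum for which almost every phase has purely singular spectrum. Thus neither inclusion holds between the absolutely continuous spectrum at a given phase and the almost sure one.

\subsection{Perturbations at the zero phase}
The main idea comes from the work of Kachkovskiy, Parnovski, and Shterenberg \cite{KPS} on Cantor spectrum for monotone potentials. They observe that changing the sampling function at its discontinuity is a finite rank perturbation of the zero phase operator. An eigenvalue then moves into an adjacent gap exactly when its eigenvector does not vanish at the perturbed site \cite[Section 4.3]{KPS}. They control eigenvectors by the Lippmann--Schwinger equation \cite[Section 2.2]{KPS}, and they pass to the limit along a sequence of small bump perturbations \cite[Section 5]{KPS}.

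We use this mechanism to keep one phase localized while almost all others spread. Our bumps occupy two adjacent sites, so that no eigenvector can vanish on them. When a bump is repeated periodically, each of its eigenvalues becomes a narrow band. The next bump, much lower and much sparser, moves the eigenvalue of the zero phase out of this band and hardly changes its eigenvector. At each finite step the eigenvalue is isolated, so the diagram expansions of \cite{KPS} are not needed. Typical phases are far from the new bump and barely feel it.

Our potentials are separable, so their spectral measures are convolutions. It is classical that a convolution of singular measures can be absolutely continuous \cite{WW}. We arrange this by perturbing two coordinates in turn. While one factor is being changed, the other is periodic, and convolution with its spectral measure turns a weakly small change into one that is small in total variation.

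Several other ingredients are borrowed. That a finite rank perturbation pushes the spectral measure off a thin set is in the spirit of \cite{SW}. The thin spectra come from \cite{Kotani89,AD,Avila}, and small sums of spectra are obtained as in \cite{DFG}. Earlier limit-periodic operators with point spectrum were constructed by different methods in \cite{Poschel,DG}.

\subsection{Structure of the paper}
Section 2 treats rank two perturbations of one-dimensional periodic operators. Section 3 describes the alternating construction in an abstract form. Section 4 applies it to finitely valued and quasiperiodic potentials. Section 5 proves Theorems \ref{th_main} and \ref{th_reverse}.

\section{Rank two perturbations of periodic operators}

\subsection{The setting}
For a bounded $u\colon\Z\to\R$, let $h_u=\Delta+u$ act on $\ell^2(\Z)$. Let $\chi$ be the indicator function of $\{0,1\}$ and $P$ the operator of multiplication by $\chi$. For $p\ge3$, let $\chi_p$ be the indicator function of $\{0,1\}+p\Z$. We write $|S|$ for Lebesgue measure and put
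\[
\mu_u(S):=\tr\big(P\mathbf 1_S(h_u)P\big),\qquad \mu_u(\R)=2.
\]
The basis vectors $e_0,e_1$ generate $\ell^2(\Z)$ under $h_u$, so every spectral measure of $h_u$ is absolutely continuous with respect to $\mu_u$. The eigenvalues of $h_u$ are simple, and every eigenvector $\psi$ satisfies $P\psi\ne0$. We always take eigenvectors real and normalized by $\|P\psi\|=1$. The corresponding atom of $\mu_u$ then has mass $\|\psi\|^{-2}$, which we call the {\it weight} of $\psi$.

For an operator $h$ of this form, consider the $2\times2$ matrix $g(z)=P(h-z)^{-1}P$. Whenever $1+ag(z)$ is invertible, the resolvent identity gives
\begin{equation}\label{eq_res}
(h+aP-z)^{-1}P=(h-z)^{-1}P\,(1+ag(z))^{-1}.
\end{equation}

We will use the following fact twice. If finite positive measures $m_k$ are supported in a fixed compact set and converge weakly to $m$, then
\begin{equation}\label{eq_conv}
\|\varphi*m_k-\varphi*m\|_{L^1}\to0\quad\text{for every }\varphi\in L^1(\R).
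\end{equation}
For continuous compactly supported $\varphi$ this is dominated convergence, and the general case follows by approximation. For the standard facts of Floquet theory and the Thouless formula, see \cite{Teschl}.

\subsection{Moving the spectral measure into the gaps}

\begin{lem}\label{lem_capture}
Let $w$ be periodic and $0<a\le1$. Then
\[
\mu_{w+a\chi}\big(\sigma(h_w)\big)\le 2|\sigma(h_w)|/a.
\]
The rest of $\mu_{w+a\chi}$ is carried by isolated eigenvalues outside $\sigma(h_w)$.
\end{lem}

\begin{proof}
The second claim holds because $P$ has finite rank. For the first, let $E$ be an interior point of a band, and let $\phi,\bar\phi$ be the two Bloch solutions, suitably ordered. The Green's function of $h_w$ extends continuously to such $E$ from the upper half-plane, and
\[
G(m,n;E+i0)=\frac{\bar\phi(m)\phi(n)}{2i\,\mathrm{Im}\big(\bar\phi(0)\phi(1)\big)},\qquad m\le n.
\]
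Thus $g=g(E+i0)$ is a symmetric matrix whose diagonal entries are imaginary and whose off-diagonal entries have real part $1/2$. The Hermitian part of $1+ag$ is therefore at least $1-a/2\ge1/2$, and $\|(1+ag)^{-1}\|\le2$. By \eqref{eq_res},
\[
P(h_w+aP-E-i0)^{-1}P=a^{-1}\big(1-(1+ag)^{-1}\big).
\]
Hence $\mu_{w+a\chi}$ is absolutely continuous inside the bands, with density at most $4/(\pi a)\le 2/a$. The finitely many band edges carry no atoms, since at these energies no non-zero solution is square summable at $+\infty$.
\end{proof}

\subsection{Continuation of bound states}
For $\gamma>0$, define the following norms of matrices and vectors:
\[
\|A\|_\gamma=\sum_{k\in\Z}e^{\gamma|k|}\sup_n|A(n+k,n)|,\qquad \|\psi\|_\gamma=\sum_{n\in\Z}e^{\gamma|n|}|\psi(n)|.
\]
The matrices of finite norm form a Banach algebra $\cA_\gamma$ of bounded operators on $\ell^2(\Z)$, and $\|A\psi\|_\gamma\le\|A\|_\gamma\|\psi\|_\gamma$.

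\begin{defn}
Let $w$ be periodic and $a>0$. A {\it $\gamma$-bound state} of $(w,a)$ is an eigenpair $(E,\psi)$ of $h_w+aP$ such that $h_w-E$ is invertible in $\cA_\gamma$.
\end{defn}

By the Combes--Thomas estimate, every eigenpair of $h_w+aP$ with $E\notin\sigma(h_w)$ is a $\gamma$-bound state for some $\gamma>0$. Our aim is to continue a bound state from one step to the next without any loss in $\gamma$.

\begin{lem}\label{lem_ls}
Let $K$ be a closed disc centered at $E\in\R$. Let $h,h_1,h_2,\ldots$ be bounded Schr\"odinger operators on $\ell^2(\Z)$. Suppose that $h-z$ and $h_k-z$ are invertible in $\cA_\gamma$ for $z\in K$, and that
\begin{equation}\label{eq_ls_assumption}
\sup_{z\in K}\big\|\big((h_k-z)^{-1}-(h-z)^{-1}\big)P\big\|_\gamma\to0.
\end{equation}
Let $a_k\to a\ne0$ be real, and let $(E,\psi)$ be an eigenpair of $h+aP$. Then, for large $k$, the operator $h_k+a_kP$ has an eigenpair $(E_k,\psi_k)$ with $E_k\to E$ and $\|\psi_k-\psi\|_\gamma\to0$.
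\end{lem}

\begin{proof}
For $z\in K$, the equation $(h+aP)\varphi=z\varphi$ is equivalent to the Lippmann--Schwinger equation
\begin{equation}\label{eq_ls}
\varphi=-a(h-z)^{-1}v,\qquad (1+ag(z))v=0,\qquad v=P\varphi.
\end{equation}
The analytic function $\det(1+ag(z))$ vanishes at $E$ and has no non-real zeros. By Hurwitz's theorem, the corresponding determinants $\det(1+a_kg_k(z))$ have zeros $E_k\to E$. They are real by self-adjointness.

Choose real unit vectors $v_k\in\ker(1+a_kg_k(E_k))$. Their limit points lie in $\ker(1+ag(E))$, which is spanned by $P\psi$ because $E$ is simple. After adjusting signs, $v_k\to P\psi$. Now \eqref{eq_ls_assumption} and \eqref{eq_ls} show that $\psi_k:=-a_k(h_k-E_k)^{-1}v_k$ converges to $\psi$ in the norm $\|\cdot\|_\gamma$.
\end{proof}

\begin{lem}\label{lem_sparse}
Let $w$ be periodic and $a>0$. Let $K$ be a closed disc on which $h_w-z$ is invertible in $\cA_\gamma$ and $1+ag(z)$ is invertible, where $g$ corresponds to $h_w$. Let $p_k\to\infty$ be multiples of the period of $w$, and let $\|W_k\|_\infty\to0$. Put
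\[
h=h_w+aP,\qquad h_k=h_w+a\chi_{p_k}+W_k.
\]
Then $h-z$ and, for large $k$, $h_k-z$ are invertible in $\cA_\gamma$ for all $z\in K$, and \eqref{eq_ls_assumption} holds.
\end{lem}

\begin{proof}
Write $G=(h_w-z)^{-1}$, $p=p_k$, and let $\Pi$ be multiplication by $\chi_p$. Let $B$ be the block diagonal operator that equals $1+ag(z)$ on each pair of sites $\{0,1\}+jp$ and equals the identity on all other sites. The norms $\|B^{-1}\|_\gamma$ are bounded uniformly in $p$ and $z\in K$.

By periodicity of $w$, the matrix $1+a\Pi G\Pi-B$ has non-zero entries only at distance at least $p-1$ from the diagonal. Its norm is therefore at most $a$ times a tail of the series defining $\|G\|_\gamma$. These tails tend to zero uniformly on $K$ by Dini's theorem. Hence
\[
M:=(1+a\Pi G\Pi)^{-1}=B^{-1}+o(1)\quad\text{in }\cA_\gamma.
\]
It follows that $(h_w+a\Pi-z)^{-1}=G-aG\Pi M\Pi G$ is uniformly bounded in $\cA_\gamma$, and that
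\[
(h_w+a\Pi-z)^{-1}P=G\Pi MP=GP(1+ag)^{-1}+o(1).
\]
By \eqref{eq_res}, the main term is $(h-z)^{-1}P$. The Neumann series shows that adding $W_k$ changes the resolvent by $o(1)$ in $\cA_\gamma$. Finally, $h-z$ is invertible in $\cA_\gamma$ by the same resolvent formula with $P$ in place of $\Pi$.
\end{proof}

\begin{prop}\label{prop_continue}
Let $(E,\psi)$ be a $\gamma$-bound state of $(w,a)$, and let $\kappa>0$. For every sufficiently small $\tilde a>0$ there are $p_0,b_0>0$ with the following property. If $p\ge p_0$ is a multiple of the period of $w$, and $W$ is periodic with $\|W\|_\infty\le b_0$, then $(w+a\chi_p+W,\tilde a)$ has a $\gamma$-bound state $(\tilde E,\tilde\psi)$ with
\[
|\tilde E-E|+\|\tilde\psi-\psi\|_\gamma<\kappa.
\]
\end{prop}

\begin{proof}
Invertibility in $\cA_\gamma$ is an open condition, so Lemma \ref{lem_ls} applies with $h_k=h=h_w$. For small $\tilde a>0$, it gives a $\gamma$-bound state $(E',\psi')$ of $(w,a+\tilde a)$ within $\kappa/2$ of $(E,\psi)$, and this state tends to $(E,\psi)$ as $\tilde a\to0$. Pairing the two eigenvalue equations gives
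\[
(E'-E)\langle\psi',\psi\rangle=\tilde a\,\langle P\psi',P\psi\rangle.
\]
The last inner product tends to $\|P\psi\|^2=1$, so $E'\ne E$ for small $\tilde a$. Since $E$ is an isolated point of $\sigma(h_w+aP)$, we obtain $E'\notin\sigma(h_w+aP)$. By \eqref{eq_ls}, the matrix $1+ag(E')$ is invertible.

Fix such an $\tilde a$. A small disc $K$ centered at $E'$ satisfies the assumptions of Lemma \ref{lem_sparse}. Apply Lemma \ref{lem_ls} to the operators $h,h_k$ of Lemma \ref{lem_sparse}, with the constant coupling $\tilde a$ and the eigenpair $(E',\psi')$ of $h+\tilde aP$. This yields the required state for large $k$ along any sequences $p_k\to\infty$ and $W_k\to0$, which proves the existence of $p_0$ and $b_0$.
\end{proof}

\subsection{Thin spectra}
Lemma \ref{lem_capture} is useful only when $|\sigma(h_w)|\ll a$. We will achieve this using two known results on the Lyapunov exponent $L$.

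\begin{prop}\label{prop_known}
\begin{enumerate}
\item {\rm(Kotani \cite{Kotani89})} If an ergodic potential on $\Z$ takes finitely many values and is almost surely not periodic, then $L(E)>0$ for almost every $E$.
\item {\rm(Avila--Damanik \cite{AD})} Let $\beta$ be irrational. For a dense set of real $f\in C(\T)$, the family $f(\theta+n\beta)$ satisfies $L(E)>0$ for almost every $E$.
\end{enumerate}
\end{prop}

\begin{lem}\label{lem_thin}
Let $w_k$ be uniformly bounded periodic potentials. Suppose that their density of states measures converge weakly to that of a bounded ergodic family with $L>0$ almost everywhere. Then $|\sigma(h_{w_k})|\to0$.
\end{lem}

\begin{proof}
Let $I$ be a bounded interval containing all the spectra, and let $L_k$ be the Lyapunov exponent of $w_k$. By the Thouless formula and \eqref{eq_conv}, $L_k\to L$ in $L^1(I)$. Since $L_k=0$ on $\sigma(h_{w_k})$, the integrals of $L$ over these spectra tend to zero. As $L>0$ almost everywhere, so do the measures of the spectra.
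\end{proof}

Let $\hZ=\varprojlim\Z/p\Z$, equipped with its Haar measure. A periodic function on $\Z$ extends to a continuous function on $\hZ$, and translation by $1$ is ergodic on $\hZ$. Define
\[
T_{p,m}:=\sum_{j=0}^{m-1}(-1)^j\chi_{2^jp}.
\]
This function takes only the values $0$ and $1$, and it vanishes outside $\{0,1\}+p\Z$.

\begin{cor}\label{cor_thin}
If $w$ is $p$-periodic and $b\ne0$, then $|\sigma(h_{w+bT_{p,m}})|\to0$ as $m\to\infty$.
\end{cor}

\begin{proof}
The limit $T(\theta)=\lim_mT_{p,m}(\theta)$ exists for almost every $\theta\in\hZ$. The densities of states therefore converge to that of the finitely valued ergodic potential $(w+bT)(\theta+n)$. By Proposition \ref{prop_known} and Lemma \ref{lem_thin}, it suffices to show that this potential is almost surely not periodic.

Otherwise, by ergodicity, $T(\theta+q)=T(\theta)$ almost everywhere for some $q=2^srp$ with $r$ odd. Define the level of $\theta\in p\hZ$ as the largest $j$ with $\theta\in2^jp\hZ$. Then $T=1$ at even levels and $T=0$ at odd levels. If $\theta$ has level $s+1$, which happens with positive probability, then $\theta+q$ has level $s$. This is a contradiction.
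\end{proof}

\section{Convolutions and the alternating construction}

\subsection{Separable families}
Fix $d\ge2$ and a probability space $\Theta$. A {\it family} is a measurable map $U\colon\theta\mapsto U_\theta$ from $\Theta$ to $[-1,1]^\Z$. A single potential is regarded as a constant family. We use the complete metric
\[
\rho(U,\tilde U)=\sum_{n\in\Z}2^{-|n|}\,\E|U_\theta(n)-\tilde U_\theta(n)|.
\]
Given two families $U,U'$ and $\theta=(\theta_1,\ldots,\theta_d)\in\Theta^d$, put
\begin{equation}\label{eq_sep}
H_\theta(U,U')=\Delta+U'_{\theta_1}(n_1)+\sum_{j=2}^dU_{\theta_j}(n_j),\qquad
\nu_\theta(U,U')=\mu_{U'_{\theta_1}}*\mu_{U_{\theta_2}}*\cdots*\mu_{U_{\theta_d}}.
\end{equation}
For single potentials we drop the index $\theta$. The spectral measure of a basis vector of $\ell^2(\Z^d)$ is a convolution of one-dimensional spectral measures, so it is absolutely continuous with respect to $\nu_\theta$. Hence $H_\theta$ has purely absolutely continuous, or purely singular, spectrum whenever $\nu_\theta$ is of that type. The mass of $\nu_\theta$ is $2^d$. Below, $\|\cdot\|$ applied to a measure denotes total variation.

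\begin{lem}\label{lem_cont}
\begin{enumerate}
\item Suppose that $U'_\theta$ is periodic for every $\theta$. Then, for every family $U$,
\[
\E\big\|(\mu_{\tilde U_{\theta_2}}-\mu_{U_{\theta_2}})*\mu_{U'_{\theta_1}}\big\|\to0\quad\text{as}\quad\rho(\tilde U,U)\to0.
\]
\item For every open $O\subset\R$, the function $(U,U')\mapsto\E\,\nu_\theta(U,U')(O)$ is lower semicontinuous with respect to $\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Every $\rho$-convergent sequence has a subsequence that converges at every site for almost every $\theta$. Along it, the operators converge strongly, so the measures $\mu$ and $\nu$ converge weakly. A periodic potential has absolutely continuous $\mu$, and (1) follows from \eqref{eq_conv} and dominated convergence. Claim (2) follows from the portmanteau theorem and Fatou's lemma.
\end{proof}

\subsection{The construction}

\begin{defn}
A {\it stage} is a pair $(U,u)$. Here $U$ is a family of periodic potentials, and $u=w+a\chi$ is a single potential with values in $[-1,1]$, where $w$ is periodic and $0<a\le1$. The {\it defect} of the stage is $|\sigma(h_w)|/a$. A {\it $\delta$-successor} of $(U,u)$ is a stage $(\tilde U,\tilde u)$ with defect less than $\delta$ and
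\[
\rho(\tilde U,U)+\rho(\tilde u,u)<\delta.
\]
\end{defn}

In all applications, $w$ will be the member of $U$ at $\theta=0$. The family $U$ then approximates typical phases of the final operator, and $u$ approximates its zero phase.

\begin{prop}\label{prop_scheme}
Suppose that two initial stages are given, together with a procedure that produces a $\delta$-successor of the current stage for any prescribed $\delta>0$. The procedure may depend on the preceding steps. Then one can apply it so as to obtain sequences $(U_k,u_k)$ and $(U_k',u_k')$, with defects less than $2^{-k}$ for $k\ge1$, that converge in $\rho$ to limits $(U,u)$ and $(U',u')$ with the following properties.
\begin{enumerate}
\item $H_\theta(U,U')$ has purely absolutely continuous spectrum for almost every $\theta\in\Theta^d$.
\item $H(u,u')$ has purely singular spectrum.
\end{enumerate}
\end{prop}

\begin{proof}
Put $r_0=r_1=1$. Suppose that the stages with index $k$ have been constructed. If $k\ge2$, Lemma \ref{lem_capture} shows that the atoms of $\nu(u_k,u_k')$ have total mass at least $(2-2^{1-k})^d$. Cover them by an open set $O_k$ with $|O_k|<2^{-k}$. By Lemma \ref{lem_cont}(2), there is $r_k>0$ such that
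\begin{equation}\label{eq_Ok}
\nu(v,v')(O_k)>(2-2^{2-k})^d\quad\text{whenever}\quad\rho(v,u_k)\le r_k,\ \ \rho(v',u'_k)\le r_k.
\end{equation}
We take two successors, in the following order, each with $\delta\le2^{-k-1}\min_{j\le k}r_j$. By Lemma \ref{lem_cont}(1), we can decrease $\delta$ so that the stated bounds hold.
\begin{itemize}
\item Choose $(U_{k+1},u_{k+1})$ so that $\E\|(\mu_{U_{k+1}}-\mu_{U_k})*\mu_{U_k'}\|<2^{-k}$.
\item Then choose $(U'_{k+1},u'_{k+1})$ so that $\E\|\mu_{U_{k+1}}*(\mu_{U'_{k+1}}-\mu_{U'_k})\|<2^{-k}$.
\end{itemize}
Here the two factors are evaluated at independent phases.

The $\rho$-increments are summable, so the limits exist and the convergence holds at every site for almost every phase. Let $\pi_k=\mu_{U_k}*\mu_{U_k'}$. The two bounds give $\sum_k\|\pi_{k+1}-\pi_k\|<\infty$ almost surely. Each $\pi_k$ is absolutely continuous, and hence so is the limit in total variation. This limit coincides with the weak limit $\mu_U*\mu_{U'}$. Further convolutions preserve absolute continuity, which proves (1).

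By the choice of $\delta$, the pair $(u,u')$ satisfies \eqref{eq_Ok} for every $k\ge2$. Thus $\nu(u,u')(O_k)\to2^d$ while $|O_k|\to0$. The measure $\nu(u,u')$ therefore has no absolutely continuous part, which proves (2).
\end{proof}

Singular continuous spectrum will come from the following consequence of Simon's theorem.

\begin{prop}\label{prop_wonder}
Let $\Z^d$ act minimally on a compact metric space $X$, and let $V_x(\bn)=F(\bn\cdot x)$, where $F\colon X\to\R$ is continuous and $\bn\cdot x$ denotes the action. Suppose that one of the operators $H_{V_x}$ has purely singular spectrum and another has no eigenvalues. Then $H_{V_x}$ has purely singular continuous spectrum for all $x$ in a dense $G_\delta$ set.
\end{prop}

\begin{proof}
The operators depend on $x$ continuously in the strong topology. By \cite[Section 1]{Simon}, each of the two properties defines a $G_\delta$ subset of $X$. Both sets are invariant and non-empty, hence dense. Their intersection is dense by Baire's theorem.
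\end{proof}

\section{Finitely valued and quasiperiodic potentials}

\subsection{Potentials with finitely many values}

\begin{thm}\label{th_finite}
Let $d\ge2$ and $0<\lambda\le1$. There are minimal, uniquely ergodic subshifts $\Omega_1,\ldots,\Omega_d\subset\{0,\lambda\}^\Z$ without periodic points such that the operator
\[
\Delta+v_1(n_1)+\cdots+v_d(n_d),\qquad (v_1,\ldots,v_d)\in\Omega_1\times\cdots\times\Omega_d,
\]
has purely absolutely continuous spectrum almost everywhere, and purely singular continuous spectrum on a dense $G_\delta$ set.
\end{thm}

\begin{proof}
Take $\Theta=\hZ$. To a periodic $w\in\{0,\lambda\}^\Z$ with $w(0)=w(1)=0$, associate the stage $U_\theta=w(\theta+\cdot)$, $u=w+\lambda\chi$. Start both sequences from $w=0$. As a successor, take
\[
\tilde w=w+\lambda T_{p,m},
\]
where $m$ is even and $p$ is a large proper multiple of all moduli used so far. Then $\tilde w$ is of the same type as $w$. We have $\rho(\tilde U,U)\le6/p$, and $\tilde u=u$ on $|n|\le p-2$. Once $p$ is fixed, Corollary \ref{cor_thin} makes the defect as small as we wish. Thus Proposition \ref{prop_scheme} applies.

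It remains to identify the limits. Let $p_0,p_1,\ldots$ be all the moduli used in the first sequence, so that $p_j$ is a proper divisor of $p_{j+1}$. Then
\[
u(0)=u(1)=\lambda,\qquad u(n)=\lambda\sum_{j\ge0}(-1)^j\chi_{p_j}(n)\quad\text{for }n\ne0,1.
\]
Let $\Omega$ be the orbit closure of $u$. Suppose that $n\equiv p_j\pmod{p_{j+1}}$ and $|l|\le p_j-2$. Then $u(n+l)=u(l)$ if $j$ is even, and $u(n+l)=(u-\lambda\chi)(l)$ if $j$ is odd.

The first relation shows that $u$ is uniformly recurrent, so $\Omega$ is minimal. The second shows that $u-\lambda\chi\in\Omega$. A periodic orbit cannot contain two distinct sequences that differ at finitely many sites, so $\Omega$ has no periodic points. For every $j$, the sequence $u$ agrees with a $p_j$-periodic sequence outside $\{0,1\}+p_j\Z$. Hence all words have uniform frequencies, and $\Omega$ is uniquely ergodic.

For almost every $\theta$, each finite window of $U_\theta$ is a window of $u$, as one sees by taking an integer congruent to $\theta$ modulo a large $p_j$. The law of $U_\theta$ is therefore the invariant measure on $\Omega$.

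The second sequence gives a subshift $\Omega'$ in the same way. Put $\Omega_1=\Omega'$ and $\Omega_j=\Omega$ for $j\ge2$. The coordinatewise action of $\Z^d$ on the product is minimal and uniquely ergodic. The theorem follows from Propositions \ref{prop_scheme} and \ref{prop_wonder}.
\end{proof}

\subsection{Quasiperiodic potentials}

\begin{thm}\label{th_qp}
Let $d\ge2$ and $\ep>0$. There are irrational numbers $\alpha_1,\ldots,\alpha_d$ and real functions $f_1,\ldots,f_d\in C(\T)$ with $\|f_j\|_\infty\le\ep$ such that the operator
\[
\Delta+f_1(x_1+n_1\alpha_1)+\cdots+f_d(x_d+n_d\alpha_d),\qquad x\in\T^d,
\]
has purely absolutely continuous spectrum for almost every $x$, and purely singular continuous spectrum for all $x$ in a dense $G_\delta$ set.
\end{thm}

\begin{proof}
Assume $\ep\le1$ and take $\Theta=\T$. To a rational $\alpha$, a function $f\in C(\T)$, and $a>0$, associate the stage $U_\theta(n)=f(\theta+n\alpha)$, $u=U_0+a\chi$. Start from $\alpha=1/2$, $f=0$, $a=\ep/4$. A successor $(\tilde\alpha,\tilde f,\tilde a)$ is chosen in the following order.
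\begin{enumerate}
\item Choose an irrational $\beta$ close to $\alpha$.
\item Choose a continuous $\varphi\colon\T\to[0,1]$ with $\varphi(0)=\varphi(\beta)=1$, supported in a small neighborhood of $\{0,\beta\}$. As this neighborhood shrinks, $\int\varphi\to0$ and $\varphi(n\beta)\to\chi(n)$ for every $n$.
\item By Proposition \ref{prop_known}(2), choose $\tilde f$ uniformly close to $f+a\varphi$, with $\|\tilde f-f\|_\infty\le2a$, so that $\tilde f(\theta+n\beta)$ has $L>0$ almost everywhere.
\item Choose a small $\tilde a\in(0,a/4]$.
\item Choose a rational $\tilde\alpha$ close to $\beta$.
\end{enumerate}
These choices make $\rho(\tilde U,U)+\rho(\tilde u,u)$ as small as we wish. The moments of the density of states of $\tilde f(n\tilde\alpha)$ are Riemann sums over the orbit of $0$. As $\tilde\alpha\to\beta$, they converge to the moments for the family $\tilde f(\theta+n\beta)$. By Lemma \ref{lem_thin}, the last choice therefore makes the defect as small as we wish, and Proposition \ref{prop_scheme} applies.

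If $q$ and $\tilde q$ are the denominators of $\alpha$ and $\tilde\alpha$, we also require $|\tilde\alpha-\alpha|<q^{-3}$ and $\tilde q>2q$. The frequencies then converge to an irrational number $\alpha_\infty$. The functions converge uniformly to some $f_\infty$ with $\|f_\infty\|_\infty\le\ep$, and the amplitudes $a$ tend to zero. Hence the limits are $U_\theta(n)=f_\infty(\theta+n\alpha_\infty)$ and $u=U_0$, and similarly for the second sequence. The action of $\Z^d$ on $\T^d$ is minimal, and Propositions \ref{prop_scheme} and \ref{prop_wonder} complete the proof.
\end{proof}

\section{Limit-periodic potentials}

\subsection{Three spectral types in one hull}
We now run the construction with bumps of decreasing height, and follow individual eigenvectors of the zero phase.

\begin{proof}[Proof of Theorem \ref{th_main}]
Assume $\ep\le1$ and take $\Theta=\hZ$. To a periodic $w$ and $a>0$, associate the stage $U_\theta=w(\theta+\cdot)$, $u=w+a\chi$. Start both sequences from $w_0=0$, $a_0=\ep/(4d)$. We describe the first sequence; the second is treated in the same way.

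Along with $(w_k,a_k)$, we keep a finite set $\mathcal B_k$ of bound states with distinct eigenvalues, starting from $\mathcal B_0=\varnothing$. Each state receives an exponent $\gamma>0$ when it enters the list, and this exponent never changes. Let $N_k=\#\mathcal B_k$. Fix a positive $\kappa_k\le2^{-k}/(N_k+1)$ that is less than half of every distance between eigenvalues in $\mathcal B_k$. Given $\delta\le2^{-k-1}$, we construct a $\delta$-successor as follows.
\begin{enumerate}
\item Choose $a_{k+1}\le\min\{a_k/4,\delta/10\}$ so small that Proposition \ref{prop_continue} applies, with $\kappa=\kappa_k$ and $\tilde a=a_{k+1}$, to every state in $\mathcal B_k$.
\item Choose a large multiple $p$ of the period of $w_k$ and a small $b\in(0,a_k]$, both admissible in Proposition \ref{prop_continue} for all these states. Put
\[
w_{k+1}=w_k+a_k\chi_p+bT_{p,m}.
\]
For every $m$, we have $\rho(U_{k+1},U_k)\le 12a_k/p$ and
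\[
\rho(u_{k+1},u_k)\le3(a_{k+1}+b)+a_k\sum_{|n|\ge p-1}2^{-|n|}.
\]
We can therefore require the sum of these two distances to be less than $\delta$.
\item By Corollary \ref{cor_thin}, choose $m$ so that $|\sigma(h_{w_{k+1}})|<\delta a_{k+1}$.
\item Continue every state in $\mathcal B_k$ by Proposition \ref{prop_continue}. The continued eigenvalues are distinct. By Lemma \ref{lem_capture}, we can add finitely many further bound states of $(w_{k+1},a_{k+1})$ so that the total weight exceeds $2-2^{-k}$. The resulting set is $\mathcal B_{k+1}$.
\end{enumerate}

Apply Proposition \ref{prop_scheme} with this procedure. Since $\|w_{k+1}-w_k\|_\infty\le2a_k$ and $a_k\le4^{-k}a_0$, both $w_k$ and $u_k$ converge uniformly to a limit-periodic potential $u$ with $\|u\|_\infty\le\ep/d$. It extends continuously to $\hZ$, and $U_\theta=u(\theta+\cdot)$. Put
\[
V(\bn)=u'(n_1)+u(n_2)+\cdots+u(n_d).
\]
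The map $\theta\mapsto V(\theta+\cdot)$ sends $\hZ^d$ onto $\Omega(V)$ and Haar measure to Haar measure. Claim (2) now follows from Proposition \ref{prop_scheme}, and Claim (3) from Proposition \ref{prop_wonder}.

To prove Claim (1), follow any state from the moment it enters the list. Its eigenvalue converges, and its eigenvector converges in its own norm $\|\cdot\|_\gamma$, because $\sum_k\kappa_k<\infty$. The operators $h_{u_k}$ converge to $h_u$ in norm. The limit is therefore an exponentially decaying eigenvector $\psi$ of $h_u$ with $\|P\psi\|=1$. Different states have orthogonal eigenvectors at every step, so their limits are orthogonal.

For vectors of norm at least one,
\[
\big|\|\psi\|^{-2}-\|\tilde\psi\|^{-2}\big|\le2\|\psi-\tilde\psi\|\le2\|\psi-\tilde\psi\|_\gamma.
\]
Hence step $j$ changes the total weight of any subset of $\mathcal B_j$ by at most $2^{1-j}$. The limits of the states in $\mathcal B_k$ thus have total weight at least $2-2^{1-k}-2^{2-k}$. Letting $k\to\infty$, we find that the limit eigenvectors satisfy
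\[
\sum_\psi\frac{|\psi(0)|^2+|\psi(1)|^2}{\|\psi\|^2}=2.
\]
This is the case of equality in Bessel's inequality for $e_0$ and $e_1$. The closed span of the limit eigenvectors is invariant under $h_u$ and contains $e_0,e_1$, so it is all of $\ell^2(\Z)$. The same holds for $h_{u'}$. Normalized tensor products of these eigenvectors form the required basis for $H_V$.
\end{proof}

\begin{rem}
By \cite{LS} and Claim (1), the one-dimensional factors have singular spectrum at every phase. An atom in one factor would then produce a singular part of the convolution $\mu_U*\mu_{U'}$. Hence the limit-periodic operator $h_u$ has Anderson localization, while almost every operator in its hull has purely singular continuous spectrum.
\end{rem}

\subsection{Exceptional phases with extended states}
For the second question of the Introduction, we exchange the roles of the zero phase and the typical phases. We need the following quantitative form of thinness, which is due to Avila \cite[Section 3]{Avila}; see also \cite{DFW}.

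\begin{prop}\label{prop_avila}
Let $w$ be $p$-periodic and $\delta>0$. For every sufficiently large $N$, there is an $Np$-periodic $\tilde w$ with $\|\tilde w-w\|_\infty<\delta$ and $|\sigma(h_{\tilde w})|\le e^{-\sqrt N}$.
\end{prop}

\begin{thm}\label{th_reverse}
Let $d\ge2$ and $\ep>0$. There is a limit-periodic potential $V$ on $\Z^d$ with $\|V\|_\infty\le\ep$ such that $H_V$ has purely absolutely continuous spectrum, while $H_W$ has purely singular spectrum for almost every $W\in\Omega(V)$.
\end{thm}

\begin{proof}
Assume $\ep\le1$. For $k\ge1$, we construct periodic potentials $y_k,z_k,y_k',z_k'$ with
\begin{equation}\label{eq_yz}
\|y_k-z_k\|_\infty\le2^{-k}\ep/d,\qquad\|y'_k-z'_k\|_\infty\le2^{-k}\ep/d.
\end{equation}
Let $Z_k,Z_k'$ be the families of translates of $z_k,z_k'$, indexed by $\hZ$. Start from $y_1=y_1'=0$. Given $y_k$ and $y_k'$, proceed as follows.
\begin{enumerate}
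\item Let $q$ be a common period of $y_k$ and $y_k'$. Apply Proposition \ref{prop_avila} to both, with the same $N$ and a small $\delta_k\le2^{-k}\ep/d$, to obtain $z_k$ and $z_k'$. The spectrum of $H_\theta(Z_k,Z_k')$ does not depend on $\theta$. It is a union of at most $(Nq)^d$ intervals, each of length at most $de^{-\sqrt N}$. For large $N$, it lies in an open set $O_k$ with $|O_k|<2^{-k}$.
\item By Lemma \ref{lem_cont}(2), choose $r_k>0$ so that $\E\,\nu_\theta(Z,Z')(O_k)>2^d-2^{-k}$ whenever $\rho(Z,Z_k)\le r_k$ and $\rho(Z',Z_k')\le r_k$.
\item Choose a large $R$ and then a large multiple $p$ of $Nq$. Put $y_{k+1}=y_k$ on $[-R,R]+p\Z$, and $y_{k+1}=z_k$ elsewhere. By Lemma \ref{lem_cont}(1), the choice of $R$ alone can ensure
\[
\|(\mu_{y_{k+1}}-\mu_{y_k})*\mu_{y'_k}\|<2^{-k}.
\]
\item Define $y'_{k+1}$ in the same way, with its own $R$ and $p$, so that
\[
\|\mu_{y_{k+1}}*(\mu_{y'_{k+1}}-\mu_{y'_k})\|<2^{-k}.
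\]
\end{enumerate}
The potential $y_{k+1}$ differs from $z_k$ on a set of density at most $(2R+1)/p$. Taking $p$ large and the next $\delta_{k+1}$ small, we can therefore ensure
\[
\rho(Z_{k+1},Z_k)\le2^{-k}\min_{j\le k}r_j,\qquad\rho(Z'_{k+1},Z'_k)\le2^{-k}\min_{j\le k}r_j.
\]

By \eqref{eq_yz}, the sequences $y_k$ and $z_k$ converge uniformly to the same limit-periodic potential $y$, with $\|y\|_\infty\le\ep/d$. Similarly, $y_k'$ and $z_k'$ converge to $y'$. Put $V(\bn)=y'(n_1)+y(n_2)+\cdots+y(n_d)$.

Steps (3) and (4) show that the absolutely continuous measures $\mu_{y_k}*\mu_{y_k'}$ converge in total variation. Their limit is $\mu_y*\mu_{y'}$, so $H_V$ has purely absolutely continuous spectrum.

The limit families $Z,Z'$ consist of the translates of $y,y'$, and they satisfy the inequality of Step (2) for every $k$. Thus $\sum_k\nu_\theta(Z,Z')(\R\setminus O_k)$ has finite expectation, and its terms tend to zero almost surely. Since $|O_k|\to0$, the measure $\nu_\theta(Z,Z')$ is singular for almost every $\theta$.
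\end{proof}

\begin{rem}
All our examples are separable. In Theorem \ref{th_qp}, the frequencies are constructed together with the sampling functions, and we obtain no regularity beyond continuity. The method does not decide whether the absolutely continuous spectrum can depend on the phase for analytic quasiperiodic potentials, or for Diophantine frequencies.
\end{rem}

\end{document}
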